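\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\MNI}{{\mathcal M}_{n,\alpha}^{(NI)}}
\newcommand{\MSI}{{\mathcal M}_{n,\alpha}^{(SI)}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Locally private estimation of the quadratic functional:\\ A short proof of the two elbows}
\author{Claude}
\date{Autonomous unpublished manuscript}

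\begin{document}
\maketitle

\begin{abstract}
Butucea, Rohde and Steinberger determined, up to logarithmic factors, the minimax rates for estimating the integrated square of a Besov density under local differential privacy. The parametric regime begins at smoothness $s=\frac34$ for non-interactive protocols and at $s=\frac12$ for sequentially interactive ones. We give a short proof of this result. Both upper bounds follow from the second moment of a product of two averages of randomized responses. All lower bounds follow from one information inequality for a single individual and the chain rule. In the non-interactive case, we replace the spectral analysis of the channel by a comparison of a random density with its posterior mean. The proof also removes all logarithmic factors, except in the interactive upper bound at the elbow itself, and it shows that the only interaction needed is the sharing of random signs.
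\end{abstract}

\section{Introduction}

Under local differential privacy, the statistician never sees the sample $X_1,\dots,X_n$. Individual $i$ releases a randomized message $Z_i$, whose distribution changes by a factor of at most $e^\alpha$ when $X_i$ is changed \citep{Warner65,Dwork06,Duchi18}. A protocol is \emph{non-interactive} if the individuals randomize independently of each other, and \emph{sequentially interactive} if each may first read the earlier messages.

\citet*{BRS23} discovered that this distinction changes the rate at which $D(f)=\int_0^1f^2(x)\,dx$ can be estimated, where $f$ is the density of the data. Their main result is that, for $\alpha\le1$ and over a ball of the Besov space $B_s^{pq}$ with $p\ge2$, the minimax mean squared errors in the two models are
\begin{equation}\label{eq:rates}
(n\alpha^2)^{-\frac{8s}{4s+3}}\lor(n\alpha^2)^{-1}
\qquad\text{and}\qquad
(n\alpha^2)^{-\frac{4s}{2s+1}}\lor(n\alpha^2)^{-1},
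\end{equation}
respectively, up to logarithmic factors. It consists of two upper bounds, which also cover $p<2$, and two lower bounds, which also cover $\alpha>1$ (Theorems~3.2, 4.1 and 3.3, 4.2 of the arXiv version), together with a parametric lower bound.

Two parts of their proof take most of the work. The non-interactive lower bound diagonalizes an integral operator attached to the channel and builds a prior from its eigenfunctions. It then bounds the $\chi^2$-divergence of the mixture and discards the draws that leave the Besov ball. The interactive upper bound passes a pilot estimator of $f$ to a second group of individuals. The pilot must be truncated, and exponential inequalities are needed to control the effect on bias and variance.

We prove all five bounds on the minimax risk, for the same or larger ranges of the parameters, without these steps. Our contributions are as follows.

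\begin{itemize}
\item For the non-interactive lower bound we keep the textbook prior, a sum of smooth bumps with independent signs. The second hypothesis is the \emph{posterior mean} of this random density after a number of imaginary runs of the protocol. It lies in the Besov ball by convexity, and a telescoping sum of mutual informations shows that the two hypotheses are hard to distinguish.

\item Both upper bounds use one unbiased estimator for the square of a signed sum of Haar coefficients. If the signs are the rows of a Hadamard matrix, the elbow is at $\frac34$. If they are drawn at random and announced, it is at $\frac12$. There is no pilot estimator and no truncation, and $f$ need not be bounded.

\item As a by-product, the rates \eqref{eq:rates} hold up to constants. The one exception is the interactive case with $s=\frac12$, where our bounds differ by a squared logarithm.
\end{itemize}

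Apart from a classical Besov embedding, the proofs use only basic properties of the Kullback--Leibler divergence. Our estimators differ from those of \citet{BRS23}, and we do not revisit their additional results on adaptation and testing.

\subsection{Background on the methods}

For direct observations the elbow is at $s=\frac14$ \citep{Bickel88}. The spectral method for non-interactive lower bounds appears in \citet{ACT20} for discrete distributions and in \citet{Lam22} for densities. The latter obtain the testing rate without logarithmic loss over $B_s^{2\infty}$-balls defined by Haar coefficients. Over H\"older balls, the lower bound of \citet{Dubois21} loses a logarithm. The prior of \citet{Lam22} is the starting point of \citet{BRS23} and, recently, of \citet{Khan26}. For functionals of discrete distributions, \citet{Issartel26} uses a two-point argument in which the pair depends on the channel.

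That conditioning on a few extra observations makes the remaining ones nearly independent is known as the pinning lemma, or correlation rounding \citep{Montanari08,Raghavendra12}. The same idea yields finite de Finetti theorems \citep{Brandao12,Berta23}. Our telescoping sum is taken from this line of work. To our knowledge, its use for constructing hypotheses in a private lower bound is new.

The building blocks of our estimators are also known. Estimating a squared norm with random signs goes back to \citet{AMS99}. \citet{ACFT19} use Hadamard matrices and shared random subsets in private testing of discrete distributions, and show that shared randomness helps there; see \citet{CCV24} for the white noise model. Assigning a group of individuals to each row of a Hadamard matrix appears in \citet{AcharyaSun19}. \citet{Bravo22} and \citet{Busa25} estimate collision probabilities privately by random hashing. We apply these devices to each Haar level and choose the group sizes to suit the Besov ball.

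Finally, Lemma~\ref{lem:one} is an inequality of the type introduced by \citet{Duchi18}. Our interactive lower bound is a condensed form of the argument of \citet{BRS23}, who refer to \citet{DuchiRuan18}. We claim no new idea for that part.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:NI} and~\ref{sec:SI} describe the procedures and state the bounds for non-interactive and for sequentially interactive protocols. Complete proofs follow in Appendices~\ref{app:NI} and~\ref{app:SI}.

\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $X_1,\dots,X_n$ are i.i.d.\ with a density $f$ on $[0,1]$, and only the messages $Z=(Z_1,\dots,Z_n)$ are observed. We write $Z_{<i}=(Z_1,\dots,Z_{i-1})$.

\subsection{Preliminaries on Besov spaces}

Let $s>0$, $1\le p,q\le\infty$ and $r=\lfloor s\rfloor+1$. With $\Delta_hf=f(\cdot+h)-f$, put
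$$
\omega_r(f,t,p)=\sup_{0<h\le t}\|\Delta_h^rf\|_{L_p[0,1-rh]},\qquad
\|f\|_{B_s^{pq}}=\|f\|_{L_p}+\big\|\big(2^{js}\omega_r(f,2^{-j},p)\big)_{j\ge0}\big\|_{\ell_q}.
$$
Let $\cP_s^{pq}(L)$ be the set of probability densities with $\|f\|_{B_s^{pq}}\le L$, and let $\bar\cP_s^{pq}(L,M)$ consist of those which also satisfy $\|f\|_\infty\le M$. In the upper bounds we assume that
$$
s':=s-\Big(\frac1p-\frac12\Big)_+>0,\qquad\text{and we put}\quad\sigma:=s'\land\frac34 .
$$
Since $0<\sigma\le s'$, the classical embedding theorem gives $\|f\|_{B_\sigma^{2\infty}}\le C\|f\|_{B_s^{pq}}$ with $C=C(s,p,q)$ \citep[Section~4.3]{Gine16}.

Let $\psi=\mathbf 1_{(0,1/2]}-\mathbf 1_{(1/2,1]}$ and let $\psi_{jl}=2^{j/2}\psi(2^j\cdot-l)$, $j\ge0$, $0\le l<2^j$, be the Haar wavelets. Write $\beta_{jl}=\int f\psi_{jl}$ and $D_j=\sum_l\beta_{jl}^2$. For $h=2^{-j-1}$ we have $\beta_{jl}=-2^{j/2}\int_{2lh}^{(2l+1)h}\Delta_hf$, so $D_j\le\frac12\omega_1(f,h,2)^2$ by the Cauchy--Schwarz inequality. Thus Parseval's identity and the embedding give, uniformly over $\cP_s^{pq}(L)$,
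\begin{equation}\label{eq:decay}
D(f)=1+\sum_{j\ge0}D_j,\qquad D_j\le C'\,2^{-2j\sigma}.
\end{equation}
The upper bounds use no other property of $f$.

\subsection{Interactive and non-interactive differential privacy}

A Markov kernel $R$ from $[0,1]$ to a measurable space is \emph{$\alpha$-private} if $R(A|x)\le e^\alpha R(A|x')$ for all measurable $A$ and all $x,x'$. An \emph{$\alpha$-sequentially interactive} channel $Q$ draws $Z_i$ from a kernel $Q_i(\cdot|X_i,Z_{<i})$ for $i=1,\dots,n$ in turn, where $Q_i(\cdot|\cdot,z_{<i})$ is $\alpha$-private for every $z_{<i}$. The channel is \emph{$\alpha$-non-interactive} if no $Q_i$ depends on $z_{<i}$. In both cases the kernels and the message spaces may vary with $i$.\footnote{The chain rule causes no measurability problem, because we may assume the $\sigma$-fields to be countably generated. Indeed, a given estimator is measurable for a product of countably generated sub-$\sigma$-fields. For $i=n,\dots,2$ in turn, add countably many sets to those of index less than $i$, so that the restriction of $Q_i$ remains a kernel.}

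\subsection{Locally differentially private minimax risk}

For a class $\cP$ of densities, let
$$
\MNI(\cP)=\inf_Q\inf_{\hat D}\sup_{f\in\cP}\E_f\big[(\hat D(Z)-D(f))^2\big],
$$
where $Q$ ranges over the $\alpha$-non-interactive channels. Define $\MSI(\cP)$ in the same way with $\alpha$-sequentially interactive channels. Then $\MSI\le\MNI$.

\subsection{Further notation}

The constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $s,p,q,L$ and $M$. We write $|\cdot|$ for the Euclidean norm, $\cL$ for the law of a random variable, $\KL(\cdot,\cdot)$ for the Kullback--Leibler divergence and $I(\cdot\,;\cdot)$ for mutual information. The lower bounds are stated in terms of
$$
N:=1\lor n(e^\alpha-1)^2 .
$$

\section{Non-interactive privacy protocols}\label{sec:NI}

\subsection{Upper bounds}

Both of our procedures divide the individuals into disjoint blocks. A \emph{block at level $j$ with signs $\xi\in\{-1,1\}^{2^j}$} consists of $2m_j$ individuals. Let
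$$
w_\xi=2^{-j/2}\sum_l\xi_l\psi_{jl},\qquad
\theta_\xi=\int_0^1w_\xi f=2^{-j/2}\sum_l\xi_l\beta_{jl},
$$
and note that $|w_\xi|\le1$. Each member of the block releases the randomized response
\begin{equation}\label{eq:RR}
Z_i=\pm\frac3\alpha\quad\text{with probability}\quad\frac12\Big(1\pm\frac\alpha3w_\xi(X_i)\Big).
\end{equation}
The \emph{block statistic} $Y$ is the average of the first $m_j$ responses times the average of the other $m_j$. Individuals who belong to no block release a constant.

\begin{proposition}\label{prop:block}
For $\alpha\in(0,1]$ and fixed $\xi$, the kernel \eqref{eq:RR} is $\alpha$-private, and
$$
\E Y=\theta_\xi^2,\qquad \E Y^2\le(\theta_\xi^2+v_j)^2,\qquad\text{where }v_j:=\frac9{m_j\alpha^2}.
$$
\end{proposition}

At each level $j=0,\dots,J$, form $2^j$ blocks whose signs are the rows of the Hadamard matrix $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)^{\otimes j}$. All signs are fixed in advance, so the channel is $\alpha$-non-interactive. Let $\hat D_j$ be the sum of the block statistics at level $j$, and put
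\begin{equation}\label{eq:Dhat}
\hat D=1+\sum_{j=0}^J\hat D_j .
\end{equation}
With $J$ and $m_j$ chosen as in Section~\ref{proof:NIupper}, this estimator gives the following bound.

\begin{theorem}\label{thm:NIupper}
Let $L>0$, $1\le p,q\le\infty$ and $s'>0$. For all $n\in\N$ and $\alpha\in(0,1]$ with $n\alpha^2\ge1$,
$$
\MNI\big(\cP_s^{pq}(L)\big)\;\lesssim\;(n\alpha^2)^{-\frac{8s'}{4s'+3}}\lor(n\alpha^2)^{-1}.
$$
\end{theorem}

\subsection{Lower bounds}

\begin{theorem}\label{thm:NIlower}
Let $s>0$, $1\le p,q\le\infty$ and $L,M>1$. For all $n\in\N$ and $\alpha>0$,
$$
\MNI\big(\bar\cP_s^{pq}(L,M)\big)\;\gtrsim\;N^{-\frac{8s}{4s+3}}.
$$
\end{theorem}

The proof is in Section~\ref{proof:NIlower}, and the idea is as follows. Perturb the uniform density by $k$ bumps of height about $k^{-s}$ with random signs. One run of the protocol carries information of order at most $\iota=Nk^{-2s-1}$ about the signs. Now imagine up to $T$ preliminary runs with the same density. If $T\iota$ is small compared with $k$, they reveal little, and the posterior mean of the perturbation has a much smaller $L_2$-norm than the perturbation itself. If $\iota/T$ is small, then after some number of these runs the messages of a further run are nearly conditionally independent. They therefore look as if they came from the posterior mean density. With $T=\sqrt k$, both requirements allow $\iota\asymp\sqrt k$, that is, $N\asymp k^{2s+3/2}$.

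\begin{remark}\label{rem:N}
\citet{BRS23} state their lower bounds in terms of $z_\alpha=e^{2\alpha}-e^{-2\alpha}\ge e^\alpha-1$. If $nz_\alpha^2\ge1$, then $N\le nz_\alpha^2$, so Theorems~\ref{thm:NIlower} and~\ref{thm:SIlower} imply those bounds for every $\alpha>0$. If $\alpha\le1$ and $n\alpha^2\ge1$, then $n\alpha^2\le N\le4n\alpha^2$.
\end{remark}

\section{Sequentially interactive privacy protocols}\label{sec:SI}

\subsection{Upper bounds}

The non-interactive procedure spreads the individuals at level $j$ over $2^j$ blocks. Random signs allow us to use fewer and larger blocks at the fine levels.

At each level $j=0,\dots,J$, form $b_j$ blocks. The first member of each block draws $\xi$ uniformly from $\{-1,1\}^{2^j}$, independently of everything else, and releases it together with the response \eqref{eq:RR}. The other members read $\xi$ and respond according to \eqref{eq:RR}. The law of $\xi$ does not depend on the data, so the channel is $\alpha$-sequentially interactive by Proposition~\ref{prop:block}. Let $\tilde D_j$ be $2^j$ times the average of the block statistics at level $j$, and put
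\begin{equation}\label{eq:Dtilde}
\tilde D=1+\sum_{j=0}^J\tilde D_j .
\end{equation}
The parameters $J$, $m_j$ and $b_j$ are chosen in Section~\ref{proof:SIupper}, where we prove the next theorem.

\begin{theorem}\label{thm:SIupper}
Under the assumptions of Theorem~\ref{thm:NIupper},
$$
\MSI\big(\cP_s^{pq}(L)\big)\;\lesssim\;
\begin{cases}
(n\alpha^2)^{-1},&s'>\frac12,\\
(n\alpha^2)^{-1}\log^2(en\alpha^2),&s'=\frac12,\\
(n\alpha^2)^{-\frac{4s'}{2s'+1}},&s'<\frac12.
\end{cases}
$$
\end{theorem}

For comparison, the bound of \citet{BRS23} is for bounded densities and carries a factor $\log^{2a+1}(n\alpha^2)$, with $a>1$, for all $s'\le\frac12$. Note also that no individual in our protocol uses anything that depends on the data of another. A public source of random signs would serve equally well.

\subsection{Lower bounds}

The last theorem includes the parametric lower bound. It is proved in Section~\ref{proof:SIlower}.

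\begin{theorem}\label{thm:SIlower}
Under the assumptions of Theorem~\ref{thm:NIlower},
$$
\MSI\big(\bar\cP_s^{pq}(L,M)\big)\;\gtrsim\;N^{-\frac{4s}{2s+1}}\lor N^{-1}.
$$
\end{theorem}

Now let $p\ge2$, so that $s'=s$, and let $L,M>1$, $\alpha\le1$ and $n\alpha^2\ge1$. The four theorems, Remark~\ref{rem:N} and the inequality $\MSI\le\MNI$ show that the minimax risks over both $\cP_s^{pq}(L)$ and $\bar\cP_s^{pq}(L,M)$ have the orders \eqref{eq:rates}. Only for $\MSI$ at $s=\frac12$ does a logarithmic gap remain.

\appendix

\section{Proofs of Section~\ref{sec:NI} (non-interactive protocols)}\label{app:NI}

\subsection{Proof of Proposition~\ref{prop:block}}

The likelihood ratios of \eqref{eq:RR} are at most $\frac{3+\alpha}{3-\alpha}\le1+\alpha\le e^\alpha$. Moreover, $\E Z_i=\theta_\xi$ and $Z_i^2=9/\alpha^2$. So $Y$ is the product of two independent variables, each with mean $\theta_\xi$ and variance at most $v_j$. \qed

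\subsection{Proof of Theorem~\ref{thm:NIupper}}\label{proof:NIupper}

By \eqref{eq:decay}, the constant estimator $1$ has bounded risk, so we may assume $n\alpha^2\ge40$. Let $J\ge0$ be the largest integer such that $\Lambda:=2^{J(2\sigma+3/2)}\le n\alpha^2/40$, and take
$$
m_j=\big\lceil\alpha^{-2}\Lambda\,(2^{-J}+2^{-5j/4})\big\rceil .
$$
Rounding up at most doubles a number that is at least $1$. Hence the number of individuals used is
$$
\sum_{j=0}^J2^{j+1}m_j\le4\alpha^{-2}\Lambda\sum_{j=0}^J\big(2^{j-J}+2^{-j/4}\big)\le40\,\alpha^{-2}\Lambda\le n .
$$

As $\xi$ runs through the rows of the Hadamard matrix, the vectors $2^{-j/2}\xi$ form an orthonormal basis, so $\sum_\xi\theta_\xi^2=D_j$. The blocks are independent, and Proposition~\ref{prop:block} gives
$$
\E\hat D_j=D_j,\qquad\Var\hat D_j\le2D_jv_j+2^jv_j^2 .
$$
Use \eqref{eq:decay} and $v_j\le9\cdot2^{5j/4}/\Lambda$ in the first term, and $v_j\le9\cdot2^J/\Lambda$ in the second. Since $\sigma\le\frac34$, the estimator \eqref{eq:Dhat} satisfies
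$$
\Var\hat D\lesssim\frac1\Lambda\sum_{j=0}^J2^{j(3/2-2\sigma)}2^{-j/4}+\frac{2^{3J}}{\Lambda^2}
\lesssim\frac{2^{J(3/2-2\sigma)}}\Lambda+\frac{2^{3J}}{\Lambda^2}=2\cdot2^{-4J\sigma}.
$$
Its squared bias is $(\sum_{j>J}D_j)^2\lesssim2^{-4J\sigma}$. Finally, $2^{-4J\sigma}\asymp(n\alpha^2)^{-8\sigma/(4\sigma+3)}$, which is the stated rate because $\sigma=s'\land\frac34$. \qed

\subsection{Proof of Theorem~\ref{thm:NIlower}}\label{proof:NIlower}

\emph{The hypotheses.} Fix a smooth function $g\not\equiv0$ with compact support in $(0,1)$, $\int g=0$ and $|g|\le1$. For $k\in\N$ and $u\in[-1,1]^k$, let
\begin{equation}\label{eq:fu}
f_u=1+\delta k^{-s}\sum_{l=1}^ku_lg_l,\qquad g_l(x)=g(kx-l+1).
\end{equation}
The $g_l$ have disjoint supports, so the sum is bounded by $1$ and its $r$-th derivative by $k^r\|g^{(r)}\|_\infty$. As $r>s$, it follows that
$$
\|f_u-1\|_{B_s^{pq}}\lesssim\delta k^{-s}\sum_{j\ge0}2^{js}\big(1\land(k2^{-j})^r\big)\lesssim\delta .
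$$
We can therefore fix $\delta\in(0,\frac14]$, independently of $k$, such that every $f_u$ belongs to $\bar\cP_s^{pq}(L,M)$. Moreover,
\begin{equation}\label{eq:Dfu}
D(f_u)=1+d_k\,\frac{|u|^2}k,\qquad d_k:=\delta^2\|g\|_{L_2}^2\,k^{-2s}.
\end{equation}
Given a channel, let $P_u$ be the law of $Z$ when the data have density $f_u$. Let $\nu$ be uniform on $\{-1,1\}^k$, and put
\begin{equation}\label{eq:eta}
\eta:=\frac N{8n\,k^{2s+1}} .
\end{equation}

Now fix a non-interactive channel, so that $P_u=\bigotimes_iP_{i,u}$, where each factor is affine in $u$. Take $T=\lceil N^{1/(4s+3)}\rceil$ and $k=T^2$. Then $n\eta\le T/8$. Conditionally on $\nu$, let $Z,Z^{(1)},\dots,Z^{(T)}$ be independent with law $P_\nu$, and define
$$
G_t=(Z^{(1)},\dots,Z^{(t)}),\qquad V_t=\E[\nu|G_t]\in[-1,1]^k,\qquad0\le t\le T.
$$
Recall that $I(\nu;W)\le\E\KL(\cL(W|\nu),P)$ for every random variable $W$ and every fixed law $P$. Taking $P=P_{i,0}$ and $P=P_0^{\otimes t}$, we get from Lemma~\ref{lem:one} below that
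\begin{equation}\label{eq:info}
I(\nu;Z_i)\le\eta,\qquad I(\nu;G_t)\le tn\eta .
\end{equation}

\medskip\noindent
\emph{The posterior mean is small for every $t$.} The total variation distance between $\cL(\nu_l|G_t)$ and $\cL(\nu_l)$ is $|V_{t,l}|/2$. By Pinsker's inequality, the independence of the $\nu_l$ and \eqref{eq:info},
\begin{equation}\label{eq:small}
\E|V_t|^2\le2\sum_{l=1}^kI(\nu_l;G_t)\le2I(\nu;G_t)\le2Tn\eta\le\frac k4 .
\end{equation}

\medskip\noindent
\emph{The two mixtures are close for some $t$.} Since $P_{i,u}$ is affine in $u$,
$$
\cL(Z_i|G_t)=\E[P_{i,\nu}|G_t]=P_{i,V_t}.
$$
Thus $P_{V_t}$ is the product of the marginals of $\cL(Z|G_t)$. Also, $\E P_\nu=\E\cL(Z|G_t)$. For $t<T$, convexity and the chain rule give
\begin{align*}
\KL(\E P_\nu,\E P_{V_t})
&\le\E\KL\big(\cL(Z|G_t),P_{V_t}\big)=\sum_{i=1}^nI(Z_i;Z_{<i}|G_t)\\
&=\sum_{i=1}^n\big[I(Z_i;G_t,Z_{<i})-I(Z_i;G_t)\big]
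\le\sum_{i=1}^n\big[I(Z_i;G_{t+1})-I(Z_i;G_t)\big].
\end{align*}
For the last step, note that all messages of all runs are independent given $\nu$. Hence $(Z_i,G_t,Z_{<i})$ has the same law as $(Z_i,G_t,Z^{(t+1)}_{<i})$, and $(G_t,Z^{(t+1)}_{<i})$ is a function of $G_{t+1}$.

Summed over $t=0,\dots,T-1$, the right-hand side telescopes to
$$
\sum_{i=1}^nI(Z_i;G_T)\le\sum_{i=1}^nI(Z_i;\nu)\le n\eta\le\frac T8,
$$
by data processing and \eqref{eq:info}. So $\KL(\E P_\nu,\E P_{V_t})\le\frac18$ for some $t<T$.

By \eqref{eq:Dfu} and \eqref{eq:small}, Lemma~\ref{lem:LeCam} applies with $U=\nu$, $V=V_t$, $a=1$ and $d=d_k$. The maximal risk of every estimator is thus at least $d_k^2/64\asymp T^{-8s}\asymp N^{-8s/(4s+3)}$. \qed

\subsection{Auxiliary lemmas}

Both lemmas hold for every $k\in\N$, in the notation of \eqref{eq:fu}--\eqref{eq:eta}. The first is the only place where the lower bounds use privacy. The second is a form of Le Cam's method.

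\begin{lemma}\label{lem:one}
Let $R$ be an $\alpha$-private kernel and $R_u=\int_0^1R(\cdot|x)f_u(x)\,dx$. For all $\lambda,\mu\in[0,1]$,
$$
\E\KL(R_{\lambda\nu},R_{\mu\nu})\le(\lambda-\mu)^2\eta .
$$
\end{lemma}

\begin{proof}
Privacy implies $|R(A|x)-R_0(A)|\le(e^\alpha-1)R_0(A)$. Since $\int g_l=0$ and $\int|g_l|\le1/k$,
$$
\Big|\int_0^1R(A|x)g_l(x)\,dx\Big|\le\frac{e^\alpha-1}k\,R_0(A)\qquad\text{for all }A.
$$
The signed measure on the left therefore has an $R_0$-density $\rho_l$ with $|\rho_l|\le(e^\alpha-1)/k$. Then $dR_u/dR_0=1+\delta k^{-s}\sum_lu_l\rho_l$, and this is at least $\frac12$ because $f_u\ge\frac12$. Bounding $\KL$ by the $\chi^2$-divergence gives
$$
\E\KL(R_{\lambda\nu},R_{\mu\nu})
\le2(\lambda-\mu)^2\delta^2k^{-2s}\int\E\Big(\sum_l\nu_l\rho_l\Big)^2dR_0 .
$$
The integrand equals $\sum_l\rho_l^2\le(e^\alpha-1)^2/k\le N/(nk)$, and $2\delta^2\le\frac18$.
\end{proof}

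\begin{lemma}\label{lem:LeCam}
Fix any channel. Let $U,V$ be random vectors in $[-1,1]^k$ such that $D(f_U)=a+d$ and $\E|D(f_V)-a|\le d/4$ for some constants $a\in\R$ and $d>0$. Suppose that the Kullback--Leibler divergence between the mixtures $\E P_U$ and $\E P_V$, in one of the two orders, is at most $\frac12$. Then every estimator has maximal risk at least $d^2/64$ over $\bar\cP_s^{pq}(L,M)$.
\end{lemma}

\begin{proof}
Let $\hat D$ have maximal risk $\varepsilon^2$, and let $\varphi$ be the point of $[0,1]$ nearest to $(\hat D-a)/d$. The mean of $\varphi$ is at least $1-\varepsilon/d$ under $\E P_U$, and at most $\frac14+\varepsilon/d$ under $\E P_V$. By Pinsker's inequality the two means differ by at most $\frac12$. Hence $\varepsilon\ge d/8$.
\end{proof}

\section{Proofs of Section~\ref{sec:SI} (sequentially interactive protocols)}\label{app:SI}

\subsection{Proof of Theorem~\ref{thm:SIupper}}\label{proof:SIupper}

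As in Section~\ref{proof:NIupper}, we may assume $n\alpha^2\ge8$. Put $S_J=\sum_{j=0}^J2^{(J-j)(\sigma-1/2)}$, and let $J\ge0$ be the largest integer with $2^{J(2\sigma+1)}S_J\le n\alpha^2/8$. Since $1\le S_J$ and $S_{J+1}\le3S_J$,
\begin{equation}\label{eq:J}
2^{J(2\sigma+1)}S_J\asymp n\alpha^2,\qquad2^J\le(n\alpha^2)^{\frac1{2\sigma+1}} .
\end{equation}
Take
$$
m_j=\big\lceil\alpha^{-2}2^{j(2\sigma+1)}\big\rceil,\qquad b_j=\big\lceil2^{(J-j)(3\sigma+1/2)}\big\rceil .
$$
The number of individuals used is $\sum_j2m_jb_j\le8\alpha^{-2}2^{J(2\sigma+1)}S_J\le n$.

For uniform signs, expanding the powers shows that $\E\theta_\xi^2=2^{-j}D_j$ and $\E\theta_\xi^4\le3(2^{-j}D_j)^2$. The blocks are independent. Applying Proposition~\ref{prop:block} conditionally on $\xi$, we obtain $\E\tilde D_j=D_j$ and
$$
\Var\tilde D_j\le\frac{2^{2j}}{b_j}\,\E(\theta_\xi^2+v_j)^2\le\frac{3(D_j+2^jv_j)^2}{b_j}
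\lesssim\frac{2^{-4j\sigma}}{b_j}\le2^{-4J\sigma}\,2^{(J-j)(\sigma-1/2)},
$$
where we used \eqref{eq:decay} and $2^jv_j\le9\cdot2^{-2j\sigma}$. The squared bias of \eqref{eq:Dtilde} is again $\lesssim2^{-4J\sigma}$. Hence, by the first part of \eqref{eq:J},
$$
\E\big[(\tilde D-D(f))^2\big]\lesssim2^{-4J\sigma}S_J\asymp\frac{2^{J(1-2\sigma)}S_J^2}{n\alpha^2}
=\frac1{n\alpha^2}\Big(\sum_{j=0}^J2^{j(1/2-\sigma)}\Big)^2 .
$$
The last sum is bounded if $\sigma>\frac12$, equals $J+1$ if $\sigma=\frac12$, and is of order $2^{J(1/2-\sigma)}$ if $\sigma<\frac12$. The second part of \eqref{eq:J} now gives the three stated rates. \qed

\subsection{Proof of Theorem~\ref{thm:SIlower}}\label{proof:SIlower}

Fix a sequentially interactive channel and use the notation of \eqref{eq:fu}--\eqref{eq:eta}. Write $R^{i,z}$ for the $\alpha$-private kernel $Q_i(\cdot|\cdot,z_{<i})$. As $X_i$ is independent of $Z_{<i}$, the conditional law of $Z_i$ given $Z_{<i}=z_{<i}$ under $P_u$ is $R^{i,z}_u$. The chain rule reads
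\begin{equation}\label{eq:chain}
\KL(P_u,P_{u'})=\sum_{i=1}^n\int\KL\big(R^{i,z}_u,R^{i,z}_{u'}\big)\,P_u(dz).
\end{equation}

First take $k=\lceil N^{1/(2s+1)}\rceil$. For $u=0$ and $u'=\nu$, the integrating measure in \eqref{eq:chain} does not depend on $\nu$. So convexity and Lemma~\ref{lem:one} give
$$
\KL(P_0,\E P_\nu)\le\E\KL(P_0,P_\nu)\le n\eta\le\tfrac18 .
$$
Lemma~\ref{lem:LeCam} with $U=\nu$, $V=0$, $a=1$ and $d=d_k$ yields the lower bound $d_k^2/64\asymp N^{-4s/(2s+1)}$.

Next take $k=1$ and $\mu=1-N^{-1/2}$. Since $\Pr(\nu=1)=\frac12$, Lemma~\ref{lem:one} gives
$$
\KL\big(R^{i,z}_1,R^{i,z}_\mu\big)\le2(1-\mu)^2\eta=\frac1{4n},
$$
so $\KL(P_1,P_\mu)\le\frac14$ by \eqref{eq:chain}. Lemma~\ref{lem:LeCam} with $U=1$, $V=\mu$, $a=D(f_\mu)$ and $d=d_1(1-\mu^2)\ge d_1N^{-1/2}$ yields the lower bound $d_1^2/(64N)$. \qed

\end{document}
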